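# The naming game on graphs with bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the biased naming game, a new word $A$, initially known to a single individual, competes with an established word $B$, and $\phi$ is the ratio of their fitnesses. Lanchier proved that the probability of invasion is bounded away from zero on all finite graphs when $\phi>3$. He conjectured that the critical ratio drops to one when the degree is bounded by a constant $K$. We disprove this conjecture for every $K\ge3$ and show that the critical ratio is $3-12/K+O(K^{-2})$. We also improve the known results on lattices. Invasion is possible for $\phi\ge1.01$ in one dimension, for $\phi>7/4$ in two dimensions and for $\phi>3-12/(2d+7)$ in dimension $d$, and it is impossible for $\phi\le1$.

## 1. Introduction

The naming game, introduced by Steels [8] and studied on lattices by Baronchelli et al. [1], describes how a population agrees on a name through pairwise conversations. The speaker pronounces one of her words. If the hearer knows it, both forget their other words, and otherwise the hearer learns it. Most of the literature is numerical. Rigorous results were obtained by Foxall [3] on complete graphs and by Lanchier [5], who introduced the biased two-word version considered here.

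Let $G=(V,E)$ be a simple connected graph with bounded degree and at least two vertices. The state $\eta(x)$ is $0$ if the individual at $x$ knows only $B$, is $1$ if she is bilingual, and is $2$ if she knows only $A$. Conversations occur at rate one along each edge. When the two states add up to $k$, word $A$ is pronounced with probability
$$p_k=\frac{\phi k}{\phi k+4-k},$$
which causes an *up move*. Otherwise $B$ is pronounced, which causes a *down move*. The pairs $(0,0)$ and $(2,2)$ never change. The other edges are called *active* and evolve as follows:
$$
\begin{array}{c|c|c|l}
\text{states}&\text{up}&\text{down}&\text{probability of up}\\ \hline
(0,1)&(1,1)&(0,0)&p_1=\phi/(\phi+3)\\
(0,2)&(1,2)&(0,1)&p_2=\phi/(\phi+1)\\
(1,1)&(2,2)&(0,0)&p_2=\phi/(\phi+1)\\
(1,2)&(2,2)&(1,1)&p_3=3\phi/(3\phi+1)
\end{array}\tag{1}
$$
These are the rules of [5]. Let $P_x$ be the law of the process started with $x$ in state 1 and all other vertices in state 0. *Invasion* is the event that $\eta_t(y)\to2$ for all $y\in V$, and
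$$p_A=\inf_{x\in V}P_x(\text{invasion}).$$

**Mean-field model.** It is shown in [5] that the critical ratio of the mean-field model is 3. At this value $p_1=1/2$, so rare bilingual individuals behave like a critical branching process.

The following heuristic, which motivates our proofs, gives the correction on a tree of large degree $K$. For $\phi$ near 3, an individual in state 2 surrounded by 0's creates three bilinguals on average before becoming bilingual herself, so she is worth four bilinguals. A conversation between two bilinguals then gains $\frac34\cdot8-2=4$ on average. Each birth leads to such a conversation with probability about $1/K$. Criticality should therefore occur when $2p_1-1+4p_1/K\approx0$, that is, when $\phi\approx3-12/K$.

**Spatial stochastic model.** Lanchier [5] proved that $p_A\ge1-3/\phi$ on every finite graph, and that the threshold 3 is sharp for complete graphs. He also proved that $p_A>0$ on $\mathbb Z$ for $\phi>1.053$, and on $\mathbb Z^d$ for sufficiently large $\phi$. He conjectured that the critical ratio is one on lattices and, more generally, on graphs with uniformly bounded degree. We are not aware of later progress on these questions.

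Let $\mathcal G_K$ be the class of finite connected graphs with degree at most $K$, and set
$$\phi_K=\inf\Big\{\phi>0:\inf_{G\in\mathcal G_K}p_A>0\Big\}.$$
The general conjecture implies that $\phi_K=1$ for all $K$. Our main result shows that it fails, and that $\phi_K$ approaches the mean-field value at the rate predicted above.

**Theorem 1.** *We have $1.005\le\phi_K\le 3-12/(K+7)$ for all $K\ge3$. Moreover,*
$$\phi_K=3-\frac{12}{K}+O(K^{-2})\quad\text{as }K\to\infty.$$

The upper bound also holds on a class of infinite graphs. Say that $G$ has *subexponential growth* if $\sum_xe^{-\theta\,\mathrm{dist}(o,x)}<\infty$ for all $\theta>0$ and $o\in V$. This includes finite graphs and lattices.

**Theorem 2.** *Let $K\ge2$ and $\phi>3-12/(K+7)$. There is $c=c(\phi,K)>0$ such that $p_A\ge c$ on every graph with subexponential growth and degree at most $K$.*

As in [5], the proof uses an exponential supermartingale. The gain comes from rewarding the edges whose endpoints both know $A$. The lower bounds in Theorem 1 come from trees.

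**Theorem 3.** *On the $K$-regular tree, if finitely many individuals initially know $A$, then $A$ disappears in finite time almost surely in each of the following cases:*

- *$K=3$ and $\phi\le1.005$;*
- *$K\ge400$ and $\phi\le3-12/K-20000/K^2$.*

This contrasts with the biased voter model on trees, where the favored type may fail to take over but always survives with positive probability [6]. The proof uses Lyapunov functions and the fact that a finite forest has fewer edges than vertices, in the spirit of Pemantle's work on the contact process [7].

We now turn to lattices. In one dimension, we refine the truncation of the interface used in [5] and exploit a mirror symmetry.

**Theorem 4.** *On $\mathbb Z$, we have $p_A>0$ for all $\phi\ge1.01$.*

In higher dimensions, we obtain explicit thresholds, all below the mean-field value.

**Theorem 5.** *On $\mathbb Z^d$, we have $p_A>0$ for all $\phi>3-12/(2d+7)$. The condition can be relaxed to $\phi>7/4$ when $d=2$ and to $\phi>2$ when $d=3$.*

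Our last result shows that a strict advantage is necessary on every graph.

**Theorem 6.** *If $\phi\le1$, then $\sum_{x\in V}P_x(\text{invasion})\le1/2$. In particular, $p_A\le1/(2|V|)$ if $G$ is finite and $p_A=0$ if $G$ is infinite.*

Theorem 6 is one half of the conjecture on lattices. We do not prove the other half, that every $\phi>1$ allows invasion. It remains open even on $\mathbb Z$, where the critical ratio is now known to lie in $[1,1.01]$.

## 2. Preliminary results

This section fixes the notation and proves Theorem 6. We write $L$ for the generator and $S=\{x:\eta(x)\ge1\}$ for the set of individuals who know $A$. Let $N_i$ be the number of vertices in state $i$, let $e_{ij}$ be the number of edges with end states $i$ and $j$, and let $d_i(x)$ be the number of neighbors of $x$ in state $i$.

We use the graphical representation of Harris [4]. Each edge carries a rate one Poisson process whose points have independent uniform marks $U$, and the move is up exactly when $U<p_k$. The following extends the attractiveness lemma of [5] to different values of $\phi$.

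**Lemma 7.** *If $\eta_0\le\eta_0'$ and $\phi\le\phi'$, then the corresponding processes satisfy $\eta_t\le\eta_t'$ for all $t$.*

*Proof.* By (1), both moves are nondecreasing maps of the pair of states, and the down move lies below the up move. Since $p_k$ is nondecreasing in $k$ and $\phi$, the upper process moves up whenever the lower one does. Each conversation therefore preserves the order. $\square$

The next lemma represents the unbiased game by weighted majority votes. Representations by majority votes have been used for other bistable systems; see for instance [2].

**Lemma 8.** *If $\phi=1$, then $\sum_xP_x(\eta_t(y)=2)\le1/2$ for all $y\in V$ and $t\ge0$.*

*Proof.* Give each vertex two tokens with values in $\{0,1\}$ whose sum is its state. In a conversation, choose one of the four tokens on the edge uniformly at random. Call its value $v$, the value of the other token at the same vertex $u$, and the values at the opposite vertex $z_1,z_2$. Keep $v$ and update simultaneously
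$$z_1\leftarrow v,\qquad z_2\leftarrow\mathbf 1\{v+z_1+z_2\ge2\},\qquad u\leftarrow\mathbf 1\{2v+u+z_1+z_2\ge3\}.$$
The sums make an up move if $v=1$, which has probability $k/4$, and a down move if $v=0$. They therefore evolve as the naming game with $\phi=1$.

Each update is nondecreasing and commutes with the exchange of 0 and 1. Hence the value at time $t$ of a fixed token at $y$ is a random nondecreasing function $\Phi$ of the initial tokens $\sigma$, with $\Phi(1-\sigma)=1-\Phi(\sigma)$.

Let $\delta_i$ be the configuration in which only token $i$ equals 1. For $i\ne j$ we have $\delta_j\le1-\delta_i$, so $\Phi(\delta_i)+\Phi(\delta_j)\le1$. It follows that $\sum_i\Phi(\delta_i)\le1$. Each of the two tokens $i$ at $x$ satisfies $E\,\Phi(\delta_i)\ge P_x(\eta_t(y)=2)$, and the result follows by taking expectations. $\square$

Theorem 6 follows from Lemma 8 and Fatou's lemma when $\phi=1$, and then from Lemma 7 when $\phi<1$.

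## 3. The naming game on graphs with bounded degree

In this section we prove Theorem 2. We first construct a function with positive drift and then turn it into a supermartingale. Assume that $G$ has subexponential growth and degree at most $K$, and fix $\gamma\in(0,1]$ such that
$$2(K-1)\,\gamma(1+\gamma)(4+\gamma)\le(2+\gamma)(16-3\gamma-\gamma^2).\tag{2}$$
Let $o$ be the initial bilingual individual. For $\theta>0$, give each vertex the weight $w(x)=e^{-\theta\,\mathrm{dist}(o,x)}$, and each edge the larger of the weights of its endpoints. With $f(0)=0$, $f(1)=1$ and $f(2)=4$, define the bounded functions
$$F=\sum_xw(x)f(\eta(x))+\gamma\sum_{e\subset S}w(e),\qquad W=\sum_{e\text{ active}}w(e).$$

**Lemma 9.** *If $\phi>3/(1+\gamma)$, there are $\theta,c>0$, depending only on $\phi,\gamma,K$, such that $LF\ge cW$.*

*Proof.* For an active edge $e$, let $\Delta_e^+$ be the gain of $F$ in an up move and $\Delta_e^-$ its loss in a down move, both computed with unit weights. Let $n_e$ be the number of other edges contained in $S$ that share with $e$ an endpoint in state 1. Then
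$$
\begin{array}{c|c|c|c}
e&\Delta_e^+&\Delta_e^-&\psi(e)\\ \hline
(0,1)&\ge1+\gamma&1+\gamma n_e&0\\
(0,2)&\ge1+\gamma&3&0\\
(1,1)&6&2+\gamma+\gamma n_e&(16-3\gamma-\gamma^2)/(4+\gamma)\\
(1,2)&3&3&3(8-\gamma)/(10+\gamma)
\end{array}
$$
where the last column defines $\psi$. At $\phi_0=3/(1+\gamma)$ we have
$$p_1=\frac1{2+\gamma},\qquad p_2=\frac3{4+\gamma},\qquad p_3=\frac9{10+\gamma}.$$
Since $1-p_2\le1-p_1$, the mean change $D_e=p_k\Delta_e^+-(1-p_k)\Delta_e^-$ at $\phi_0$ satisfies
$$D_e\ge\psi(e)-\beta n_e,\qquad\text{where }\beta=\gamma(1-p_1)=\frac{\gamma(1+\gamma)}{2+\gamma}.$$

In the numbers $n_e$, an edge of type $(1,1)$ is counted at most $2(K-1)$ times, an edge of type $(1,2)$ at most $K-1$ times, and no other edge is counted. Condition (2) says that $\psi(1,1)\ge2(K-1)\beta$. We also have $\psi(1,2)\ge\psi(1,1)/2\ge(K-1)\beta$, because
$$6(8-\gamma)(4+\gamma)-(16-3\gamma-\gamma^2)(10+\gamma)=32+38\gamma+7\gamma^2+\gamma^3>0.$$
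The weights of adjacent edges differ by a factor at most $e^\theta$. Hence, at $\phi_0$ and for $\theta\le1$,
$$\sum_{e\text{ active}}w(e)D_e\ge-C\theta W,$$
where $C$ denotes a constant depending only on $K$.

Passing from $\phi_0$ to $\phi$ increases each of $p_1,p_2,p_3$ by at least some $c>0$. Since $\Delta_e^++\Delta_e^-\ge2$, it increases each $D_e$ by at least $2c$. Finally, the true changes of $F$ differ from $w(e)\Delta_e^\pm$ by a factor in $[e^{-\theta},e^\theta]$, and $\Delta_e^\pm\le C$. Thus $LF\ge(2c-C\theta)W$ after enlarging $C$, and it suffices to take $\theta$ small. $\square$

**Lemma 10.** *If (2) holds and $\phi>3/(1+\gamma)$, then $p_A\ge1-e^{-\lambda}$ for some $\lambda>0$ depending only on $\phi,\gamma,K$.*

*Proof.* A conversation along $e$ changes $F$ by at most $Cw(e)$, and $w(e)\le1$. Using Lemma 9 and the inequality $e^{-s}-1\le-s+s^2$ for $|s|\le1$, we get, for small $\lambda$,
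$$Le^{-\lambda F}\le(-c\lambda+C^2\lambda^2)\,We^{-\lambda F}\le-\tfrac12c\lambda\,We^{-\lambda F}.$$
Hence $e^{-\lambda F(\eta_t)}$ is a supermartingale. Since $F$ is bounded, we also obtain
$$E\int_0^\infty W(\eta_t)\,dt<\infty.$$
So each edge is active for a finite expected time and has finitely many conversations while active. The process therefore converges pointwise to a configuration with no active edge. By connectedness, the limit is identically 0 or identically 2. Since $F$ vanishes in the first case and $F(\eta_0)=1$, the first case has probability at most $e^{-\lambda}$. $\square$

To deduce Theorem 2, take $\gamma=4/(K+3)$. Then $3/(1+\gamma)=3-12/(K+7)$ and $(K-1)\gamma=4(1-\gamma)$. Condition (2) becomes
$$32+8\gamma-32\gamma^2-8\gamma^3\le32+10\gamma-5\gamma^2-\gamma^3,$$
which is true.

## 4. The naming game on trees

This section proves Theorem 3 and then Theorem 1. The graph is the $K$-regular tree and $S$ is finite. By Lemma 7, it suffices to treat the largest value of $\phi$ in each case. Both cases use the following criterion.

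**Lemma 11.** *If $F\ge0$ and $LF\le-c|S|$ on finite configurations for some $c>0$, then $A$ disappears in finite time almost surely.*

*Proof.* The process does not explode, since it jumps at rate at most $K|S|$ and $|S|$ grows by at most one at each jump. Dynkin's formula with localization gives $E\int_0^\infty|S_t|\,dt\le F(\eta_0)/c$. The integral is infinite if $A$ never disappears. $\square$

We begin with degree three.

**Lemma 12.** *Let $K=3$, $\phi=1.005$ and $F=10N_1+36N_2+5(e_{11}+e_{12})$. Then $LF\le-|S|/10$.*

*Proof.* First take $\phi=1$. For a vertex $x$, write $(z,m,a)=(d_0(x),d_1(x),d_2(x))$, so that $z+m+a=3$. Raising $x$ from 0 to 1 increases $F$ by $10+5m+5a$, and raising it from 1 to 2 increases $F$ by $26-5a$.

The only moves that change two vertices occur on edges of type $(1,1)$. For these, the sum of the two single-vertex changes must be corrected by $-5$ in an up move and by $+5$ in a down move. The corrections have equal probabilities and cancel. Therefore $4LF=\sum_xR(x)$, where
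$$
R(x)=\begin{cases}(m+2a)(10+5m+5a)&\text{if }\eta(x)=0,\\
(2m+3a)(26-5a)-(3z+2m)(10+5m+5a)&\text{if }\eta(x)=1,\\
-(2z+m)(26-5a)&\text{if }\eta(x)=2.\end{cases}
$$
Let $\partial S$ be the set of vertices outside $S$ with a neighbor in $S$. Note that $R$ vanishes outside $S\cup\partial S$. On this set, define
$$
R'(x)=R(x)+\begin{cases}-35m-50a+20(2-m-a)&\text{if }\eta(x)=0,\\
35z-30a-20&\text{if }\eta(x)=1,\\
50z+30m-20&\text{if }\eta(x)=2.\end{cases}
$$
The terms with coefficients 30, 35 and 50 cancel edge by edge. The remaining terms add up to $20\sum(2-\deg x)$, where the degrees are taken in the finite forest formed by the edges that meet $S$. This sum is nonnegative, so $4LF\le\sum_xR'(x)$. The values of $R'$ are as follows.

| $(m,a)$ | (0,0) | (1,0) | (0,1) | (2,0) | (1,1) | (0,2) | (3,0) | (2,1) | (1,2) | (0,3) |
|---|---|---|---|---|---|---|---|---|---|---|
| state 0 | | 0 | 0 | −30 | −25 | −20 | −50 | −40 | −30 | −20 |
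| state 1 | −5 | −18 | −7 | −21 | −10 | −9 | −14 | −3 | −2 | −11 |
| state 2 | −26 | −20 | −4 | −14 | −3 | −2 | −8 | −2 | −6 | −20 |

Hence $LF\le-|S|/2$ when $\phi=1$.

Raising $\phi$ to $1.005$ changes each $p_k$ by at most $0.005/4$. There are at most $3|S|$ active edges. Changing one vertex changes $F$ by at most 51, so the two outcomes of a conversation differ by at most 102. The drift thus increases by at most $0.3825\,|S|$. $\square$

For large degrees, we must also control the vertices with many neighbors in $S$. Fix a root. Let $n_x$ and $g_x$ be the numbers of children and grandchildren of $x$ that belong to $S$, and set
$$Y_x=\sum_{y\text{ child of }x}\eta(y),\qquad Q=\sum_xY_x^2,\qquad T=\sum_xn_x^2.$$
We have $\sum n_x\le|S|$ and $\sum g_x\le|S|$. Also, $d(x)=d_1(x)+d_2(x)$ is at most $n_x+1$, so
$$d(x)(d(x)-1)\le2n_x^2.\tag{3}$$

**Lemma 13.** *If $K\ge5$ and $1\le\phi\le3$, then*
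$$
\begin{aligned}
Le_{11}&\le\tfrac12e_{01}+T+Ke_{12}-Ke_{11},\\
Le_{12}&\le3KN_2+2T-\tfrac12Ke_{12},\\
LQ&\le10K|S|-\tfrac15KT.
\end{aligned}
$$

*Proof.* A vertex in state 1 changes state with probability at least $1/2$ in each of its conversations. So an edge of type $(1,1)$ loses its type at rate at least $1+(K-1)=K$, and an edge of type $(1,2)$ at rate at least $K/2$.

Edges of type $(1,1)$ are created in two ways.

- A vertex in state 0 enters state 1 at rate at most $d_1/2+d_2$ and creates $d_1$ such edges. By (3), the product is at most $d_1/2+d(d-1)/2\le d_1/2+n_x^2$.
- A vertex in state 2 enters state 1 at rate at most $K$ and creates $d_1$ such edges.

Summing over the vertices gives the first inequality.

Edges of type $(1,2)$ are created in three ways.

- A vertex goes from 0 to 1 at rate at most $d$ and creates $d_2$ such edges, and $d\,d_2\le d_2+d(d-1)$.
- A vertex goes from 1 to 2 at rate at most $d$ and creates at most $d-1$ such edges, since the edge of the conversation ends in type $(2,2)$.
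- A vertex goes from 2 to 1 at rate at most $K$ and creates $d_2$ such edges.

By (3), the total rate is at most $e_{02}+2T+2Ke_{22}$. Since $e_{02}\le KN_2$ and, on a tree, $e_{22}\le N_2$, the second inequality follows.

A conversation changes $Y_x$ by at most one. A vertex can go up only by talking to a neighbor in $S$. A vertex of $S$ goes down with probability at least $1/4$ when it talks to a neighbor in state 0. Hence $Y_x$ increases at rate at most $K\mathbf 1_{x\in S}+g_x$ and decreases at rate at least $((K-1)n_x-g_x)/4$. Using $n_x\le Y_x\le2n_x$ and $n_x\le K$, we get
$$LY_x^2\le(4n_x+1)K\mathbf 1_{x\in S}+(4K+1)g_x-\tfrac14\big((K-1)n_x^2-Kg_x\big).$$
Summing over $x$ gives the third inequality. $\square$

**Lemma 14.** *Let $K\ge400$ and $\phi=3-12/K-20000/K^2$. Set $b=300/K$ and*
$$F=N_1+(4+b)N_2+\frac{4+3b/2}{K}\,e_{11}+\frac{22}{K}\,e_{12}+\frac{250}{K^2}\,Q.$$
*Then $LF\le-|S|/K$.*

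*Proof.* We have $b\le1$, $p_2\le3/4$, $p_3\le9/10$ and $2p_1-1\le(\phi-3)/6$. By (1),
$$L\big(N_1+(4+b)N_2\big)\le-\Big(\frac2K+\frac{20000}{6K^2}\Big)e_{01}-\frac b4\,e_{02}+4e_{12}+\Big(4+\frac{3b}2\Big)e_{11}.$$
On the tree,
$$e_{02}=KN_2-e_{12}-2e_{22}\ge(K-2)N_2-e_{12},\qquad e_{01}=KN_1-2e_{11}-e_{12}\ge KN_1-2|S|.$$
Insert the bound on $e_{02}$ and add the three inequalities of Lemma 13 with the coefficients appearing in $F$. Since $4+3b/2\le6$, the resulting coefficients are bounded as follows:

- the coefficient of $e_{11}$ is zero;
- the coefficient of $e_{12}$ is at most $4+1+6-11=0$;
- the coefficient of $T$ is at most $(6+44-50)/K=0$;
- the coefficient of $N_2$ is $66-75(1-2/K)\le-8$;
- the coefficient of $e_{01}$ is $(225-20000/6)/K^2\le-3000/K^2$.

The only other term is $2500|S|/K$. Using the bound on $e_{01}$ and $8\ge3000/K$, we conclude that
$$LF\le-\frac{3000}{K}(N_1+N_2)+\Big(\frac{2500}{K}+\frac{6000}{K^2}\Big)|S|\le-\frac{|S|}{K}.\qquad\square$$

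Theorem 3 follows from Lemmas 11, 12 and 14.

To deduce Theorem 1, fix $K$ and $\phi$ as in Theorem 3, and let $G_n\in\mathcal G_K$ be the ball of radius $n$ in the tree. Started from a bilingual individual at the center, the processes on $G_n$ and on the tree agree until $A$ reaches distance $n$. This must happen for invasion to occur on $G_n$. On the tree, only finitely many individuals ever learn $A$, so $p_A\to0$ along $G_n$. The same argument applies to any sequence of $K$-regular graphs whose girth tends to infinity.

It follows that $\phi_K\ge\phi_3\ge1.005$ for $K\ge3$, and that $\phi_K\ge3-12/K-20000/K^2$ for $K\ge400$. Theorem 2 gives
$$\phi_K\le3-\frac{12}{K+7}=3-\frac{12}K+O(K^{-2}),$$
which completes the proof of Theorem 1.

## 5. The naming game in one dimension

This section proves Theorem 4, for which we may take $\phi=1.01$. Following [5], we bound the game from below by a process whose interface has finitely many shapes. Instead of computing its stationary distribution, we use a symmetry to reduce the positivity of its speed to twelve linear inequalities.

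Consider configurations $\xi$ equal to 2 far to the left and to 0 far to the right. The *mass* of such a configuration is
$$M(\xi)=\sum_{x\ge1}\xi(x)-\sum_{x\le0}(2-\xi(x)).$$
Its *pattern* is the possibly empty string of states from the first vertex not in state 2 to the last vertex not in state 0. The *mirror image* of $\xi$ is $x\mapsto2-\xi(1-x)$. Mirroring changes the sign of the mass and preserves the dynamics with $\phi=1$.

The patterns $\varnothing,1,11,111,1111$ are called *simple*, and each is its own mirror image. Let $\Omega$ consist of the simple patterns, the patterns
$$01,\quad001,\quad0001,\quad101,\quad1001,\quad011,\quad0011,$$
and their mirror images.

Define $\xi^-$ by taking $x\mapsto\min_{y\le x}\xi(y)$ and then turning 1's into 0's from the right until at most four remain. Define $\xi^+$ by taking $x\mapsto\max_{y\ge x}\xi(y)$ and then turning 1's into 2's from the left until at most four remain. Then $\xi^-\le\xi\le\xi^+$, both have simple patterns, and mirroring exchanges the two operations.

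Let $h=1/102$. The process $(\xi_t)$ starts with the empty pattern and follows the rules with $\phi=1$, with two modifications.

1. When the pattern is $\varnothing$, $1$ or $11$, the probability $p_2$ is increased by $h/4$, and $p_1$ and $p_3$ are increased by $3h/16$.
2. When a conversation produces a pattern outside $\Omega$, the configuration $\xi$ is immediately replaced by $\xi^-$.

At $\phi=1.01$ we have
$$p_1-\tfrac14=\tfrac3{1604},\qquad p_2-\tfrac12=\tfrac1{402},\qquad p_3-\tfrac34=\tfrac3{1612},$$
which exceed $3h/16=3/1632$, $h/4=1/408$ and $3/1632$ respectively. By the proof of Lemma 7, the naming game dominates $(\xi_t)$.

The first modification does not change the transition rates of the pattern. Indeed, both moves on the edge $(2,0)$ of $\varnothing$ lead to the same pattern, and the same holds for the middle edge of $11$. The changes at the two ends of $1$ or $11$ cancel each other. The modification adds to the mass a drift $g$ given by
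$$g(\varnothing)=h/2,\qquad g(1)=3h/4,\qquad g(11)=7h/4,\qquad g=0\text{ otherwise}.$$

The pattern is a finite Markov chain that can reach $\varnothing$ from every state. It therefore has a unique stationary distribution $\pi$, and $\pi(111)>0$. By the ergodic theorem, $M(\xi_t)/t$ converges almost surely to a constant $v$.

Let $D$ be any mirror invariant function on $\Omega$. Extend it to the patterns $\omega\notin\Omega$ by
$$D(\omega)=102\,\big(M(\omega^+)-M(\omega^-)\big)+\tfrac12\big(D(\omega^+)+D(\omega^-)\big),\tag{4}$$
where the difference of masses is computed from any configuration with pattern $\omega$. Let $q(\omega,\omega')$ be the rate at which conversations with $\phi=1$ turn $\omega$ into $\omega'$, before any replacement, and set
$$\Lambda(\omega)=\sum_{\omega'}q(\omega,\omega')\big(D(\omega')-D(\omega)\big).$$

**Lemma 15.** *We have $v=\sum_{\omega\in\Omega}\pi(\omega)\big(g(\omega)-\Lambda(\omega)/204\big)$.*

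*Proof.* We first show that $\pi$ is mirror invariant. The chain leaves the set of nonsimple patterns almost surely. So the balance equations at these patterns determine their weights uniquely from the weights of the simple patterns. Replacements always lead to simple patterns, so these equations are mirror invariant, and so is their solution.

The drift of the mass before modification changes sign under mirroring, so its average under $\pi$ is zero. For $\omega'\notin\Omega$, put $\nu(\omega')=\sum_\omega\pi(\omega)q(\omega,\omega')$, which is also mirror invariant. Then
$$v=\sum\pi g-\sum\nu(\omega)\big(M(\omega)-M(\omega^-)\big)=\sum\pi g-\tfrac12\sum\nu(\omega)\big(M(\omega^+)-M(\omega^-)\big).$$
On the other hand, stationarity gives
$$\sum\pi\Lambda=\sum\nu(\omega)\big(D(\omega)-D(\omega^-)\big).$$
By symmetry, $\sum\nu(\omega)(D(\omega^+)-D(\omega^-))=0$. Hence (4) yields
$$\sum\pi\Lambda=102\sum\nu(\omega)\big(M(\omega^+)-M(\omega^-)\big),$$
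and the lemma follows. $\square$

**Lemma 16.** *We have $v>0$.*

*Proof.* Take $D$ as in the table below. The third column lists the successors $\omega'$ of $\omega$, with $4q(\omega,\omega')$ in parentheses and with mirror images identified. It is read directly from (1).

| $\omega$ | $D(\omega)$ | successors | $4\Lambda(\omega)$ |
|---|---|---|---|
| ∅ | 0 | 1 (4) | 4 |
| 1 | 1 | ∅ (6), 11 (2) | 6 |
| 11 | 7 | ∅ (4), 1 (6), 111 (2) | 14 |
| 111 | 46 | 1 (4), 11 (6), 1111 (2), 001 (4) | −6 |
| 1111 | 162 | 11 (4), 111 (6), 11111 (2), 0011 (4), 1001 (4) | −84 |
| 01 | 30 | ∅ (6), 11 (3), 101 (2), 011 (1) | −5 |
| 001 | 90 | ∅ (6), 101 (2), 1001 (2), 011 (1), 0011 (1) | −46 |
| 0001 | 220 | ∅ (6), 1001 (2), 10001 (2), 0011 (1), 00011 (1) | −64 |
| 101 | 72 | 1 (6), 111 (2), 01 (3), 001 (3), 1101 (1), 1011 (1) | −18 |
| 1001 | 170 | 1 (6), 001 (3), 0001 (3), 1101 (1), 1011 (1), 11001 (1), 10011 (1) | −24 |
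| 011 | 190 | ∅ (2), 111 (3), 01 (3), 001 (3), 1011 (2), 0111 (1), 022 (2) | −54 |
| 0011 | 360 | ∅ (2), 001 (3), 0001 (3), 1011 (2), 10011 (2), 0111 (1), 00111 (1), 0022 (2) | −58 |

The last column uses the following values, given by (4).

| $\omega$ | 11111 | 1101 | 1011 | 0111 | 11001 | 10001, 10011 | 00011, 00111 | 022 | 0022 |
|---|---|---|---|---|---|---|---|---|---|
| $D(\omega)$ | 366 | 288.5 | 387.5 | 489 | 492.5 | 591.5 | 693 | 612 | 816 |

The quantity $816\,g$ equals 4, 6 and 14 on the first three patterns, so $g-\Lambda/204$ vanishes there. It is positive on all the other patterns of $\Omega$. Since $\pi(111)>0$, Lemma 15 gives $v>0$. $\square$

We can now prove Theorem 4. The patterns in $\Omega$ have bounded length, so by Lemma 16 the leftmost vertex not in state 2 tends to $+\infty$. Start $(\xi_t)$ from $2\cdot\mathbf 1_{(-\infty,n]}$. For $n$ large, with probability at least $3/4$, it equals 2 on $(-\infty,1]$ at all times.

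Construct the spatially reflected process, started from $2\cdot\mathbf 1_{[-n,\infty)}$, from the same graphical representation. With probability at least $1/2$, both processes equal 2 on $\{-1,0,1\}$ at all times. On this event, the naming game started from $2\cdot\mathbf 1_{[-n,n]}$ dominates the first process on the positive half-line and the second on the negative half-line, so invasion occurs almost surely.

Finally, from a single bilingual individual, a finite sequence of up moves puts all of $[-n,n]$ in state 2 with positive probability. The Markov property and Lemma 7 complete the proof.

## 6. The naming game in higher dimensions

Theorem 5 follows from the results of Section 3, since $\mathbb Z^d$ has subexponential growth and degree $K=2d$. The general bound is Theorem 2. For the two sharper bounds, we apply Lemma 10 with a better choice of $\gamma$.

For $d=2$, take $\gamma=5/7$. Condition (2) reads $11880/343\le12426/343$, and $3/(1+\gamma)=7/4$.

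For $d=3$, take $\gamma=1/2$. Condition (2) reads $270/8\le285/8$, and $3/(1+\gamma)=2$. This completes the proof of Theorem 5.
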